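\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TMF}{TMF}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
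\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\newtheorem*{unifthm}{Uniformisation theorem}
\newtheorem*{luriethm}{Lurie's theorem}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{On integral cohomology theories above height two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elliptic cohomology has chromatic height two at every prime, whereas topological automorphic forms reach greater heights only at primes which split in an imaginary quadratic field. We prove that some such loss of primes is unavoidable. An $\E_\infty$-ring with finitely generated $\pi_0$ and oriented $p$-divisible groups of bounded height has chromatic height at most two at a set of primes of positive density. More precisely, the sets of primes at which height three can be reached are classified by splitting conditions in CM fields. We also show that a smooth projective variety of dimension at least two on which Lurie's theorem reaches maximal height is a ball quotient, and that such a variety obeys the same kind of restriction even if its $p$-divisible groups are only given $p$-adically.
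\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Complex $K$-theory and elliptic cohomology are integral theories. Each is built from one geometric object of finite type over $\Z$, and has height $1$, respectively $2$, at all primes at once. Whether this sequence continues is a folklore question of chromatic homotopy theory: \emph{is there an integral analogue of $\TMF$ of height $n\geq 3$?} This article answers the question in the negative for theories which, like these two, come with $p$-divisible groups.

\begin{mainthm}[Version 1]
No cohomology theory built from $p$-divisible groups of bounded height over a finitely generated ring has chromatic height at least $3$ at almost all primes.
\end{mainthm}

To explain why the question is posed in these terms, let us review the available constructions.

Lurie's theorem, of which Davies gives a complete proof in \cite{Dav}, takes a one-dimensional $p$-divisible group of height $n$ whose classifying map is formally \'etale, and returns a sheaf of $\E_\infty$-rings. Applied to the torsion of the universal elliptic curve, it gives the completions of $\TMF$. Hill--Lawson \cite{HL10} apply it to Shimura curves, again at all but finitely many primes, and again at height $2$. Behrens--Lawson \cite{BL10} reach every height using abelian varieties with an action of an imaginary quadratic field. They must assume that $p$ splits in this field, in order to cut out a one-dimensional summand of the $p$-divisible group.

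This could well be a defect of abelian varieties. Lurie's theorem does not ask where its input comes from, and as Lawson--Naumann point out in the introduction to \cite{LN12}, $p$-divisible groups are far more plentiful than abelian varieties; see \cite{Law12} for a construction which exploits this. Nothing requires the groups at different primes to be related to each other. The same freedom is present in Lurie's tempered cohomology \cite{Lur19}, which builds an equivariant theory for all finite groups from one oriented $p$-divisible group for each prime. We show that this freedom does not help.

Call a prime $p$ \emph{$E$-split}, for a Galois CM field $E$, if its decomposition groups do not contain complex conjugation. For an imaginary quadratic field this is the usual notion. The primes which are not $E$-split always have positive density.

\begin{mainthm}[Version 2]
Let $A$ be an $\E_\infty$-ring with $\pi_0A$ finitely generated over $\Z$. Suppose that for every prime $p$ it carries an oriented $p$-divisible group, of height bounded independently of $p$. Then there is a Galois CM field $E$ such that
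\[K(m)_\ast A=0\quad\text{for all }m\geq 3\]
at every prime which is not $E$-split.
\end{mainthm}

The precise statement, Th.\ref{thmA}, is more general and includes a converse: every Galois CM field occurs, at every height, for theories produced by Lurie's theorem.

There is a second way to read the word ``integral''. One can fix a variety over a number ring and put a $p$-divisible group on each of its $p$-adic completions, without asking that these groups be defined globally. For projective varieties we rule this out too; see Th.\ref{thmB}.

\begin{unifthm}
Let $X$ be a smooth projective variety of dimension $n-1\geq 2$ over a number field. If Lurie's theorem produces a sheaf of height $n$ on one $p$-adic completion of a smooth projective model of $X$, then $X(\C)$ is a quotient of the complex ball. The primes at which this happens are all $E$-split, for a single Galois CM field $E$.
\end{unifthm}

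The proof of Lurie's theorem in \cite{Dav} rests on the fact that a formally \'etale family is a universal deformation at each closed point, so that the resulting sheaf is locally modelled on Lubin--Tate theory. We use this local model in the opposite direction, to pass from a cohomology theory to a statement about monodromy. A point of height $m$ forces the monodromy of the Tate module to involve the standard representation of $\SL_m$, which is self-dual only for $m\leq 2$. On the other hand, the local systems which can occur have traces in a CM field independent of $p$, on which complex conjugation implements duality. If complex conjugation lies in the decomposition group at $p$, then having coefficients in $\Q_p$ makes such a local system self-dual.

We draw the following consequences in \S\ref{sec:app}.
\begin{itemize}
\item A tempered cohomology theory of bounded height with finitely generated $\pi_0$ cannot have chromatic height at least $3$ at almost all primes.
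\item The compact Shimura varieties of Behrens--Lawson cannot be given $p$-divisible groups of any other origin which fill in all the missing primes.
\item At non-split primes, a global local system containing the Tate module of a universal formal group of height at least $3$ must also contain its dual.
\end{itemize}

We make no claim about ring spectra which carry no $p$-divisible group. For instance, the K3 spectra of Szymik \cite{Szy10} are built from formal Brauer groups and lie outside our hypotheses; see Rmk.\ref{rmk:k3}.

\subsection*{Outline}
We state the two theorems and discuss their hypotheses in \S\ref{sec:statement}. We then compute the monodromy forced by a point of height $m$ (\S\ref{sec:LT}) and prove that local systems over a fixed arithmetic base are self-dual at non-split primes (\S\ref{sec:arith}). These combine, along with a construction using Shimura varieties, to prove the main theorem (\S\ref{sec:proofA}). The uniformisation theorem is proved in \S\ref{sec:proofB}, and the applications are in \S\ref{sec:app}.

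\subsection*{Acknowledgements}
The link between ring spectra and the deformation theory of $p$-divisible groups is due to Lurie, and we follow the account of Davies. Bounding local systems by means of the Langlands correspondence is an idea of Deligne; see \cite{EK12}. Litt \cite{Lit21} and de Jong--Esnault \cite{dJE24} have transported such bounds to characteristic zero by specialisation, as we do in \S\ref{sec:arith}. The Hodge theory of rigid local systems in \S\ref{sec:proofB} is Simpson's \cite{Sim92}. The Chern class argument there is modelled on that of Kobayashi--Ochiai for projective structures \cite{KO80}, and the view of versal $p$-divisible groups as uniformisations comes from Mochizuki's work on curves \cite{Moc96}. The Shimura varieties of \S\ref{sec:proofA} are of the type studied by Harris--Taylor \cite{HT01}.

\addcontentsline{toc}{section}{Conventions}
\section*{Conventions}

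The prime $p$ varies throughout this article.

\subsection*{Ring spectra and orientations}
The \emph{chromatic height} of an $\E_\infty$-ring $A$ at $p$ is the supremum of the integers $m$ with $K(m)_\ast A\neq 0$. An \emph{orientation} of a $p$-divisible group $\G$ over a $p$-complete, complex periodic $\E_\infty$-ring is an equivalence between the identity component of $\G$ and the Quillen formal group; see \cite[\S4.3]{Lur18}. Orientations are preserved by base change. Over a general $\E_\infty$-ring, an oriented $p$-divisible group is in particular oriented over the $p$-completion; see \cite[\S2.5]{Lur19}.

\subsection*{$p$-divisible groups}
We write $\M_n$ for the classical moduli stack of one-dimensional $p$-divisible groups of height $n$ over $\Spf\Z_p$. The rational Tate module of $G$ is $V_pG$; it is a lisse $\Q_p$-sheaf where $p$ is invertible. The \emph{formal height} of $G$ at a point of characteristic $p$ is the height of its identity component there. We use the following case of \cite[\S1 \& \S5]{Dav}.

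\begin{luriethm}
Let $B$ be a $p$-complete ring, topologically of finite type over $\Z_p$, and let $G\colon\Spf B\to\M_n$ be formally \'etale. Then there is a $p$-complete, even, weakly periodic and Landweber exact $\E_\infty$-ring $\OO^\tp_n(G)$ with $\pi_0=B$. It carries an oriented $p$-divisible group whose underlying classical group is $G$.
\end{luriethm}

The last sentence holds because $\OO^\tp_n(G)$ is defined as an orientation classifier. By Landweber exactness, its chromatic height is the largest formal height of $G$ at a point of $\Spec B/p$.

\subsection*{CM fields}
Let $c$ denote complex conjugation. A \emph{Galois CM field} is a finite Galois extension $E$ of $\Q$ such that $c$ is a nontrivial central element of $\Gal(E/\Q)$. We use the following elementary facts.
\begin{enumerate}
\item[(C1)] An algebraic number $a$ lies in a Galois CM field if and only if $\sigma^{-1}(\ov{\sigma a})$ is independent of $\sigma\in\Aut(\C)$.
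\item[(C2)] A compositum of finitely many Galois CM fields is one. If $E\subseteq E'$, then $E$-split primes are $E'$-split.
\item[(C3)] Any finite set of primes splits in some imaginary quadratic field. By (C2), we can therefore enlarge $E$ so that finitely many given primes become $E$-split.
\item[(C4)] The primes which are not $E$-split have density at least $1/[E:\Q]$, by Chebotarev's theorem.
\end{enumerate}

\section{The statement of the main theorems}\label{sec:statement}

To formulate a converse we must be able to invert infinitely many primes, so we slightly enlarge the class of finitely generated rings.

\begin{mydef}
An \emph{arithmetic ring} is a finite product of rings, each of which is a finitely generated algebra over a ring $\Lambda$ with $\OO_K\subseteq\Lambda\subseteq K$ for some number field $K$.
\end{mydef}

\begin{mydef}\label{def:system}
An \emph{integral system} on a set of primes $S$ consists of an arithmetic ring $R$, an integer $n$, and for each $p\in S$:
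\begin{enumerate}
\item a $p$-divisible group $G_p$ over $R$ of height at most $n$;
\item a $p$-complete $\E_\infty$-ring $A_p$ with an oriented $p$-divisible group $\G_p$;
\item a ring homomorphism $R\to\pi_0A_p$, along which $G_p$ pulls back to the classical $p$-divisible group underlying $\G_p$.
\end{enumerate}
It is a \emph{Lurie system} if each $A_p$ is obtained by applying Lurie's theorem to $G_p$ over the $p$-completion of a direct factor of $R$.
\end{mydef}

\begin{example}\label{ex:ell}
Let $\Spec R$ be an affine \'etale cover of the moduli stack of elliptic curves, and let $G_p$ be the $p$-divisible group of the universal curve. By the Serre--Tate theorem this defines a Lurie system on the set of all primes, in which every $A_p$ has chromatic height $2$.
\end{example}

\begin{theorem}[Main theorem]\label{thmA}
For a set of primes $S$, the following are equivalent.
\begin{enumerate}
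\item Some cofinite subset of $S$ supports an integral system in which every $A_p$ has chromatic height at least $3$.
\item There is a Galois CM field $E$ such that every prime in $S$ is $E$-split.
\item For every $n\geq 3$, some cofinite subset of $S$ supports a Lurie system in which every $A_p$ has chromatic height exactly $n$.
\end{enumerate}
In particular, these conditions fail if $S$ has density one.
\end{theorem}

In the second theorem the $p$-divisible groups are only given on completions.

\begin{mydef}
Let $X$ be a smooth projective scheme over $\OO_K[1/N]$ with geometrically connected fibres of dimension $n-1$. A place $v\nmid N$ of $K$ is a \emph{Lurie place} of $X$ if the $v$-adic completion of $X$ admits a formally \'etale map to $\M_n$ which has formal height $n$ at some point.
\end{mydef}

\begin{theorem}[Uniformisation theorem]\label{thmB}
Let $X$ be as above, with $n\geq 3$.
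\begin{enumerate}
\item If $X$ has a Lurie place, then for every embedding $K\to\C$, the universal cover of $X(\C)$ is the unit ball in $\C^{n-1}$.
\item There is a Galois CM field $E$ such that the residue characteristic of every Lurie place of $X$ is $E$-split.
\end{enumerate}
\end{theorem}

The hypotheses of Th.\ref{thmA} play the following roles.

\paragraph{(Arithmetic ring)} The ring $R$ is the only link between different primes. No smoothness or properness is assumed, but some finiteness is needed: over the product of one Lubin--Tate ring of height $n$ for each prime, data as in Df.\ref{def:system} exist on the set of all primes.

\paragraph{(Bounded height)} We use this to confine the Tate modules to finitely many compatible systems. It is automatic when a fixed smooth base is formally \'etale over a moduli stack of one-dimensional $p$-divisible groups, since the height is then the relative dimension plus one.

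\paragraph{(The $\E_\infty$-structure)} This provides a map from $A_p$ to a Lubin--Tate theory. Because of this, we need not assume that $A_p$ is even or Landweber exact, or that $G_p$ is versal.

\paragraph{(Height at least three)} The standard representation of $\SL_2$ is self-dual, and Ex.\ref{ex:ell} shows that there is no restriction at height $2$.

\section{Monodromy at a Lubin--Tate point}\label{sec:LT}

\begin{notation}\label{nt:LT}
Let $k$ be an algebraically closed field of characteristic $p$ and let $m\geq 2$. Write $O=W(k)[[u_1,\ldots,u_{m-1}]]$ for the deformation ring of the connected one-dimensional $p$-divisible group of height $m$ over $k$, and $H$ for the universal deformation. Let $L=W(k)[1/p]$, let $F$ be the fraction field of $O$, and set
\[\Pi=\Gal(\ov F/F\ov L).\]
\end{notation}

The group $\Pi$ is the geometric part of $\Gal(\ov F/F)$. Strauch has determined its action on the Tate module of $H$ exactly \cite{Str08}. The following weaker statement is enough for us.

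\begin{lemma}\label{lem:LT}
The image of $\Pi$ in $\GL(V_pH)\simeq\GL_m(\Q_p)$ contains an open subgroup of $\SL_m(\Z_p)$.
\end{lemma}

\begin{proof}
The ring of Drinfeld level $p^j$-structures on $H$ is a regular local ring, finite and flat over $O$, by \cite[Pr.4.3]{Dri74}. In particular it is a domain. After inverting $p$ it is the torsor of bases of $H[p^j]$, so the monodromy
\[\rho\colon\Gal(\ov F/F)\to\pi_1(\Spec O[1/p])\to\GL_m(\Z_p)\]
is surjective. Hence $N=\rho(\Pi)$ is a closed normal subgroup of $\GL_m(\Z_p)$, and its Lie algebra is an ideal of $\mathfrak{gl}_m$. If this ideal contains $\mathfrak{sl}_m$, we are done.

Otherwise the image of $N$ in $\PGL_m(\Q_p)$ is finite and normalised by an open subgroup. It is then centralised by an open subgroup, and so is trivial. The first map above is surjective because $O$ is normal, so the projectivisation of $\rho$ factors through
\[\pi_1(\Spec O[1/p])\to\Gal(\ov L/L).\]
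Every $W(k)$-point of $O$ gives a section of this map. Thus, for every deformation over $W(k)$, the Galois action on the Tate module has projective image $\PGL_m(\Z_p)$. But the Lubin--Tate formal $W(\F_{p^m})$-module is such a deformation, and its Galois image is abelian. This is a contradiction.
\end{proof}

We now transfer this to oriented $p$-divisible groups. The chromatic Nullstellensatz \cite[Th.D]{BSY22} implies that an $\E_\infty$-ring $A$ with $K(m)_\ast A\neq 0$ admits an $\E_\infty$-map to a Lubin--Tate theory of height $m$ with algebraically closed residue field.

\begin{prop}\label{pr:asym}
Let $A$ be a $p$-complete $\E_\infty$-ring with $K(m)_\ast A\neq 0$ for some $m\geq 3$. Let $\G$ be an oriented $p$-divisible group over $A$, with underlying classical group $G$. Then, for some $k$, there are a homomorphism $\pi_0A\to O$ and an element $\gamma\in\Pi$ such that
\[\tr(\gamma\mid V_pG_O)\neq\tr(\gamma^{-1}\mid V_pG_O).\]
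\end{prop}

\begin{proof}
Choose a map from $A$ to a Lubin--Tate theory as above, whose $\pi_0$ is $O$. The Quillen formal group of this theory is the universal deformation. The orientation therefore identifies the connected--\'etale sequence of $G_O$ with a sequence
\[0\to H\to G_O\to G^{\text{\'et}}\to 0.\]
As $O$ is strictly henselian, $G^{\text{\'et}}$ is constant, so $\Pi$ acts trivially on its Tate module. By Lm.\ref{lem:LT}, some $\gamma\in\Pi$ acts on $V_pH$ as $\mathrm{diag}(a,a,a^{-2},1,\ldots,1)$ with $a\neq\pm1$. The difference of the two traces is then
\[2a+a^{-2}-2a^{-1}-a^2=(a-a^{-1})(2-a-a^{-1})\neq 0.\qedhere\]
\end{proof}

\section{Self-duality of local systems at non-split primes}\label{sec:arith}

This section shows that the asymmetry of Pr.\ref{pr:asym} cannot occur over an arithmetic ring unless $p$ satisfies a splitting condition. The base is fixed and the coefficient prime $p$ varies.

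\subsection{On curves over finite fields}

Let $Y$ be a smooth, geometrically connected curve over a finite field $\kappa$ of characteristic $\ell$, let $p\neq\ell$, and fix an isomorphism $\ov\Q_p\simeq\C$. A \emph{twist} of a lisse sheaf is its tensor product with a character of $\Gal(\ov\kappa/\kappa)$. We use three results.

\begin{enumerate}
\item[(L1)] Every irreducible lisse $\ov\Q_p$-sheaf on $Y$ has a twist whose determinant has finite order \cite[1.3.4]{Del80}.
\item[(L2)] Irreducible lisse $\ov\Q_p$-sheaves of rank $r$ with finite order determinant correspond to cuspidal automorphic representations of $\GL_r$ over $\kappa(Y)$ which are unramified on $Y$ and have finite order central character. Frobenius eigenvalues match Hecke eigenvalues, and conductors agree. The Frobenius traces of one such sheaf lie in a number field, and all complex conjugates of its Frobenius eigenvalues have absolute value $1$ \cite[VI.9, VII.5 \& VII.6]{Laf02}.
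\item[(L3)] Up to twisting by characters $z^{\deg}$, there are only finitely many cuspidal automorphic representations of given rank and bounded conductor \cite{Har74}; see also \cite{EK12}.
\end{enumerate}

The point for us is that the automorphic side does not involve $p$.

\begin{prop}\label{pr:finitefield}
Given $Y$ and $n$, there is a Galois CM field $E$ with the following property. If $p\neq\ell$ is not $E$-split and $V$ is a tamely ramified lisse $\Q_p$-sheaf of rank at most $n$ on $Y$, then
\[\tr(g\mid V)=\tr(g^{-1}\mid V)\qquad\text{for all }g\in\pi_1(Y_{\ov\kappa}).\]
\end{prop}

\begin{proof}
Consider the cuspidal representations of rank at most $n$ which are unramified on $Y$, have finite order central character, and have conductor exponent at most $n$ at each point at infinity. By (L3), we can choose a finite set $\mathcal P$ of representatives up to twist. Let $a=\sum\alpha_i$ be the sum of the Hecke eigenvalues of a member of $\mathcal P$ at a closed point of $Y$. By (L2),
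\begin{equation}\label{eq:conj}
\ov{\sigma a}=\sigma\Big(\sum\alpha_i^{-1}\Big)\qquad\text{for all }\sigma\in\Aut(\C).
\end{equation}
All of these numbers $a$ lie in one number field, again by (L2). By (C1) they lie in one Galois CM field $E$. This field depends only on $Y$ and $n$.

Now let $p$ and $V$ be as in the statement, and regard $E$ as a subfield of $\ov\Q_p\simeq\C$. As $p$ is not $E$-split, some $\tau\in\Gal(\ov\Q_p/\Q_p)$ restricts to $c$ on $E$. The irreducible constituents of $V\otimes\ov\Q_p$ are tame, so their conductor exponents are at most $n$. By (L1) and (L2), they are twists of sheaves $W_1,\ldots,W_s$ corresponding to members of $\mathcal P$. By (\ref{eq:conj}), we have
\[\tau\big(\tr(g\mid W_i)\big)=\tr(g^{-1}\mid W_i)\]
whenever $g$ is a Frobenius element. Both sides are continuous in $g$, so by Chebotarev's theorem this holds for all $g\in\pi_1(Y)$.

If $g$ lies in the geometric fundamental group, then twisting does not affect its trace. Since $\tr(g\mid V)$ lies in $\Q_p$, we conclude that
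\[\tr(g\mid V)=\tau\big(\tr(g\mid V)\big)=\sum_i\tau\big(\tr(g\mid W_i)\big)=\sum_i\tr(g^{-1}\mid W_i)=\tr(g^{-1}\mid V).\qedhere\]
\end{proof}

\subsection{On arithmetic rings}

To reduce to the above, we use two standard facts about fundamental groups.

\begin{enumerate}
\item[(F1)] If $U$ is a smooth connected affine variety of positive dimension over $\ov\Q$, then a general linear section of dimension one is a smooth connected curve $C$, and $\pi_1(C)\to\pi_1(U)$ is surjective \cite[II.5.1]{GM88}.
\item[(F2)] Let $\mathcal C$ be the complement of a finite \'etale divisor in a smooth proper curve with geometrically connected fibres over a discrete valuation ring of mixed characteristic $(0,\ell)$. A lisse sheaf on $\mathcal C$ is tamely ramified on the special fibre, and its monodromy groups on the geometric generic and geometric special fibres agree \cite[XIII, \S2]{SGA1}.
\end{enumerate}

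\begin{theorem}\label{th:selfdual}
Given an arithmetic ring $R$ and an integer $n$, there is a Galois CM field $E$ with the following property. Let $p$ be a prime which is not $E$-split, and let $V$ be a lisse $\Q_p$-sheaf of rank at most $n$ on $\Spec R[1/p]$. Let $x\colon R\to O$ be a homomorphism to a Lubin--Tate ring of residue characteristic $p$ as in Nt.\ref{nt:LT}. Then
\[\tr(\gamma\mid x^\ast V)=\tr(\gamma^{-1}\mid x^\ast V)\qquad\text{for all }\gamma\in\Pi.\]
\end{theorem}

\begin{proof}
As $O$ is a domain, $x$ factors through one factor of $R$. By (C2), we may assume that $R$ is finitely generated over $\Lambda$, where $\OO_K\subseteq\Lambda\subseteq K$. If $x$ exists, then $p$ is not invertible in $\Lambda$. So if $\Lambda$ has only finitely many maximal ideals, (C3) provides a field $E$ for which there is nothing to prove. Assume from now on that it has infinitely many.

We first construct $E$. Partition $\Spec(R\otimes_\Lambda\ov K)$ into finitely many smooth, connected, affine, locally closed subvarieties $U_i$. For each $U_i$ of positive dimension, choose a curve $C_i\to U_i$ as in (F1). These curves, their smooth compactifications, and their maps to $\Spec R$ are defined over a finite extension $K'$ of $K$. Let $\Lambda'$ be the integral closure of $\Lambda$ in $K'$.

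For all but finitely many maximal ideals $\lambda$ of $\Lambda'$, each $C_i$ has a model $\mathcal C_i$ over $\Lambda'_\lambda$ of the form described in (F2). Since $R$ is finitely generated over $\Lambda$, after discarding finitely many more $\lambda$ the maps $C_i\to\Spec R$ extend to $\mathcal C_i\to\Spec R$. Fix one such $\lambda$, with residue characteristic $\ell$, and write $Y_i$ for the special fibre of $\mathcal C_i$. Let $E$ be a Galois CM field which contains the fields given by Pr.\ref{pr:finitefield} for all pairs $(Y_i,n)$, and for which $\ell$ is $E$-split.

Now take $p$, $V$ and $x$ as in the statement. Then $p\neq\ell$, so $p$ is invertible on $\mathcal C_i$ and $V$ pulls back to a lisse sheaf there. By (F2) and Pr.\ref{pr:finitefield}, the identity
\begin{equation}\label{eq:sym}
\tr(g\mid V)=\tr(g^{-1}\mid V)
\end{equation}
holds for all $g\in\pi_1(C_i)$. By (F1) it holds for all $g\in\pi_1(U_i)$. It holds trivially if $U_i$ is a point.

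Finally, $x$ embeds $K$ in $F$, and this extends to an embedding $\ov K\to F\ov L$. The resulting point $\Spec F\ov L\to\Spec(R\otimes_\Lambda\ov K)$ lies in some $U_i$. Hence $\Pi$ acts on $x^\ast V$ through $\pi_1(U_i)$, and (\ref{eq:sym}) applies.
\end{proof}

\section{Shimura varieties and a proof of Th.\ref{thmA}}\label{sec:proofA}

It remains to construct systems. We follow Behrens--Lawson, replacing their imaginary quadratic field by the CM subfields of $E$.

\begin{construction}\label{con:shimura}
Fix $n\geq 3$, a Galois CM field $E$, and a subgroup $D\leq\Gal(E/\Q)$ not containing $c$. The fixed field $M=E^D$ is a CM field. Let $\varphi_0\colon M\to E$ be the inclusion, and choose a CM type $\Phi\ni\varphi_0$. Set
\[r_{\varphi_0}=1,\qquad r_{c\varphi_0}=n-1,\qquad r_\varphi=0,\quad r_{c\varphi}=n\quad\text{for }\varphi\in\Phi\smallsetminus\{\varphi_0\}.\]
Choose a hermitian space of dimension $n$ over $M$ with these signatures, a lattice in it, and a neat level. By \cite[\S5]{Kot92} and \cite[\S1.4]{Lan13}, for a suitable even integer $N$ divisible by the discriminant of $E$, the associated moduli problem is represented by a smooth quasi-projective scheme $Z_D$ over $\OO_E[1/N]$. It carries an abelian scheme $\mathcal A$ of dimension $n[M:\Q]/2$ with an action of $\OO_M$ and a compatible polarisation of invertible degree. The $\varphi$-eigenspace of $\Lie\mathcal A$ has rank $r_\varphi$.
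\end{construction}

\begin{prop}\label{pr:shimura}
Let $v\nmid N$ be a place of $E$ with decomposition group $D$, lying over primes $\pp$ of $M$ and $p$ of $\Q$. Then $\mathcal A[\pp^\infty]$ defines a formally \'etale map from the $v$-adic completion of $Z_D$ to $\M_n$, which has formal height $n$ at some point.
\end{prop}

\begin{proof}
As $M$ is the decomposition field of $v$, we have $M_\pp=\Q_p$. Hence $\mathcal A[\pp^\infty]$ has height $n$. Moreover, $\varphi_0$ is the only embedding $M\to E_v$ inducing $\pp$, so this $p$-divisible group has dimension $r_{\varphi_0}=1$ on the completion.

By the Serre--Tate and Grothendieck--Messing theorems, lifting a point of $Z_D$ along a square-zero extension amounts to lifting its Hodge filtration, compatibly with the action and the polarisation. This is a problem for each eigenspace separately. For $\varphi\neq\varphi_0,c\varphi_0$ the filtration is zero or everything, so it lifts uniquely. For $c\varphi_0$ it is the annihilator of the filtration for $\varphi_0$. What remains is a lift of the Hodge filtration of $\mathcal A[\pp^\infty]$, which is the same as a lift of $\mathcal A[\pp^\infty]$. As $\OO_{E_v}$ is \'etale over $\Z_p$, the map to $\M_n$ is formally \'etale.

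Every Newton stratum of a PEL Shimura variety of type A at a prime of good reduction is nonempty, by \cite[Th.1.6]{VW13}. On the basic stratum $\mathcal A[\pp^\infty]$ is isoclinic, so it has formal height $n$.
\end{proof}

\begin{proof}[Proof of Th.\ref{thmA}]
Part 3 clearly implies part 1.

Suppose part 1 holds, for a system with ring $R$ and height bound $n$. Let $E$ be the field given by Th.\ref{th:selfdual}. For each prime $p$ of the system, Pr.\ref{pr:asym} provides a homomorphism $x\colon R\to\pi_0A_p\to O$ and an element $\gamma\in\Pi$ such that $\gamma$ and $\gamma^{-1}$ have different traces on $x^\ast V_pG_p$. The sheaf $V_pG_p$ is lisse of rank at most $n$ on $\Spec R[1/p]$, so $p$ must be $E$-split. Enlarging $E$ by (C3) takes care of the finitely many other primes of $S$. This proves part 2.

Suppose part 2 holds, and fix $n\geq 3$. Apply Con.\ref{con:shimura} to each of the finitely many subgroups $D$ not containing $c$. Remove from $S$ the primes dividing any of the resulting integers $N$. For each remaining $p$, choose a place $v_p$ of $E$ above it. Its decomposition group does not contain $c$, because $p$ is $E$-split.

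Let $S_D$ be the set of those $p$ for which this group is $D$. If $S_D$ is nonempty, let $\Lambda_D\subseteq E$ be the ring of elements integral at all $v_p$ with $p\in S_D$. Let $\Spec R_D$ be the disjoint union of a finite affine open cover of $Z_D\otimes\Lambda_D$. The product $R=\prod_DR_D$ is an arithmetic ring.

For $p\in S_D$, define $G_p$ to be $\mathcal A[\pp^\infty]$ on the factor $R_D$, where $\pp$ lies below $v_p$, and to be $(\Q_p/\Z_p)^n$ on the other factors. The only maximal ideal of $\Lambda_D$ above $p$ is $v_p$, so the $p$-completion of $R_D$ is its $v_p$-adic completion. By Pr.\ref{pr:shimura}, Lurie's theorem applies to this completion and produces an $\E_\infty$-ring $A_p$ of chromatic height $n$. This proves part 3.

The final assertion follows from (C4).
\end{proof}

\section{Formally \'etale projective varieties and a proof of Th.\ref{thmB}}\label{sec:proofB}

At a Lurie place, the Tate module is only defined over a $p$-adic field, so we cannot specialise it to an auxiliary prime as in \S\ref{sec:arith}. Instead, we use formal \'etaleness to prove that it is rigid.

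\begin{notation}\label{nt:B}
Let $X$ be as in Th.\ref{thmB}. Fix an embedding $K\to\C$ and set $\Gamma=\pi_1(X(\C))$. Let $v$ be a Lurie place, of residue characteristic $p$, and extend the embedding to $\ov K_v\to\C$. Let $G$ be the given $p$-divisible group. By Grothendieck's existence theorem, it is defined over the scheme $X_{\OO_{K_v}}$.
\end{notation}

Formal \'etaleness has two consequences. First, the completed strict local rings at closed points of the special fibre are universal deformation rings; see \cite[\S2]{Dav}. In particular, $v$ is unramified. Second, let $(\mathcal H,\nabla)$ be the Dieudonn\'e crystal of $G$ evaluated on the completion of $X$. This is a flat bundle of rank $n$, algebraic by formal GAGA, with Hodge filtration
\[0\to\omega\to\mathcal H\to\Lie(G^\vee)\to 0,\]
where $\omega$ is the line bundle of invariant differentials. The derivative of the classifying map is the Kodaira--Spencer map induced by $\nabla$; see \cite{Ill85}. It is therefore an isomorphism
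\begin{equation}\label{eq:KS}
T_X\xrightarrow{\ \simeq\ }\Hom(\omega,\mathcal H/\omega).
\end{equation}

\subsection{Uniformisation}

\begin{prop}\label{pr:ball}
The universal cover of $X(\C)$ is the unit ball.
\end{prop}

\begin{proof}
We first show that $\omega$ is nef and big. Let $X_h$ be the closed subscheme of the special fibre on which the formal height is at least $h$. Inside $X_h$, the subscheme $X_{h+1}$ is cut out by the Hasse invariant $v_h$, a section of $\omega^{p^h-1}$. If an integral curve in the special fibre has generic formal height $h$, then $v_h$ restricts to a nonzero section on it. Hence $\omega$ is nef on the special fibre, and by specialising curves, also on $X_\C$.

In the universal deformation ring at a point of formal height $h$, the elements $p,v_1,\ldots,v_{h-1}$ are part of a regular system of parameters. So each $X_{h+1}$ is a Cartier divisor in $X_h$, and
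\[\deg X_n=(\omega^{n-1})\cdot\prod_{h=1}^{n-1}(p^h-1).\]
By assumption $X_n$ is nonempty, so $(\omega^{n-1})>0$ and $\omega$ is big.

We now work over $\C$. The flat bundle $\mathcal H$ has trivial rational Chern classes. By (\ref{eq:KS}), $\mathcal H\otimes\omega^{-1}$ is an extension of $T_X$ by $\OO_X$, so $c(T_X)=(1-c_1(\omega))^n$. It follows that $K_X\equiv n\omega$ is nef and big, and that
\begin{equation}\label{eq:BMY}
2n\,c_2(X)=(n-1)\,c_1(X)^2.
\end{equation}

Next, $X_\C$ contains no rational curve. Indeed, suppose $f\colon\mathbf P^1\to X_\C$ is nonconstant. The flat bundle $f^\ast\mathcal H$ is trivial, and by (\ref{eq:KS}) the line subbundle $f^\ast\omega$ is not horizontal. It therefore has negative degree, contradicting nefness.

Write $K_X\sim_\Q B+B'$ with $B$ ample and $B'$ effective. For small rational $\epsilon>0$ the pair $(X,\epsilon B')$ is klt. As there are no rational curves, the cone theorem \cite[Th.3.7]{KM98} shows that $K_X+\epsilon B'$ is nef. Thus $(1+\epsilon)K_X\sim_\Q(K_X+\epsilon B')+\epsilon B$ is ample. By Yau's theorem \cite{Yau77}, a projective manifold of dimension $n-1\geq 2$ with ample canonical bundle which satisfies (\ref{eq:BMY}) is a quotient of the ball.
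\end{proof}

\subsection{Rigidity}

Write $\rho_v\colon\Gamma\to\GL_n(\Q_p)$ for the monodromy of $V=V_pG$ on $X(\C)$, and $\End^0$ for endomorphisms of trace zero.

\begin{prop}\label{pr:rigid}
The Zariski closure of $\rho_v(\Gamma)$ contains $\SL_n$. If $p$ is odd, then $H^1(\Gamma,\End^0V)=0$.
\end{prop}

\begin{proof}
The completed strict local ring at a point of formal height $n$ is the ring $O$ of Nt.\ref{nt:LT} with $m=n$, and $G_O=H$. This gives a homomorphism $\Pi\to\pi_1(X_{\ov K_v})$. The target is the profinite completion of $\Gamma$, so the first claim follows from Lm.\ref{lem:LT}.

For $p$ odd, the Tate module of a $p$-divisible group over a smooth unramified base is crystalline, associated with the dual of its filtered Dieudonn\'e crystal \cite[\S VII]{Fal89}. Hence $\End^0V$ is a de Rham local system associated with $\End^0\mathcal H$. On a smooth proper variety, the geometric \'etale cohomology of a de Rham local system has the same dimension as the de Rham cohomology of the associated connection \cite[Th.8.4]{Sch13}. It therefore suffices to show that $H^1_{\mathrm{dR}}(X_\C,\End^0\mathcal H)=0$.

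Filter the de Rham complex by the Hodge filtration. By (\ref{eq:KS}), the associated graded complex is that of the Higgs bundle
\[\mathcal E=\End^0(\OO_X\oplus T_X),\]
with Higgs field induced by the identity $\OO_X\to T_X\otimes\Omega^1_X$. It suffices to show that the first hypercohomology of this Higgs complex vanishes.

By Pr.\ref{pr:ball}, $\Gamma$ is a cocompact lattice in $\mathrm{PU}(n-1,1)$. On the ball, the tautological negative line $\mathcal L\subseteq\C^n\otimes\OO$ defines a polarised variation of Hodge structure with associated graded $\mathcal L\oplus(\mathcal L\otimes T)$. Its trace-free endomorphisms descend to $X(\C)$. They form a polarised variation with monodromy the adjoint representation of $\Gamma$, and with associated Higgs bundle $\mathcal E$. The Hodge spectral sequence of a polarised variation degenerates \cite[\S2]{Zuc79}, so the group in question is isomorphic to
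\[H^1(\Gamma,\mathfrak{su}(n-1,1))\otimes\C.\]
As $n\geq 3$, this vanishes by Weil's rigidity theorem \cite{Wei62,Wei64}.
\end{proof}

The next result replaces Pr.\ref{pr:finitefield}, and is essentially due to Simpson. For a representation $\rho$ of rank $n$, set
\[t_\rho(\gamma)=\tr(\rho(\gamma))^n/\det\rho(\gamma).\]
This function depends only on the conjugacy class of the projectivisation of $\rho$.

\begin{prop}\label{pr:simpson}
There is a Galois CM field $E\subseteq\C$, depending only on $X(\C)$ and $n$, with the following property. If $\rho\colon\Gamma\to\GL_n(\C)$ is irreducible and $H^1(\Gamma,\End^0\rho)=0$, then for all $\gamma\in\Gamma$,
\[t_\rho(\gamma)\in E\qquad\text{and}\qquad\ov{t_\rho(\gamma)}=t_\rho(\gamma^{-1}).\]
\end{prop}

\begin{proof}
By \cite{Wei64}, the conjugacy class of the projectivisation of such a $\rho$ is open in the variety $\Hom(\Gamma,\PGL_n)$. So only finitely many functions $t_\rho$ occur. They are permuted by $\Aut(\C)$, hence their values generate a number field.

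Twisting by $|\det\rho|^{-1/n}$ does not change $t_\rho$, so we may assume that $\det\rho$ is unitary. The stable Higgs bundle $(\mathcal V,\theta)$ corresponding to $\rho$ then has $\tr\theta=0$. The Higgs bundles $(\mathcal V,z\theta)$, for $z\in\C^\times$, give a continuous family of representations with constant determinant. By the cohomological hypothesis, these are isomorphic to $\rho$ for $z$ near $1$. By \cite[Lm.4.1 \& Cor.4.2]{Sim92}, $\rho$ then underlies a polarised complex variation of Hodge structure. In particular it preserves a nondegenerate hermitian form, so $\ov\rho\simeq\rho^\vee$. This proves the second formula.

The same formula holds for every $\Aut(\C)$-conjugate of $\rho$. By (C1), the number field above lies in a Galois CM field.
\end{proof}

\begin{proof}[Proof of Th.\ref{thmB}]
Part 1 is Pr.\ref{pr:ball}, as the embedding in Nt.\ref{nt:B} was arbitrary.

For part 2, take the field $E$ of Pr.\ref{pr:simpson}, enlarged so that $2$ is $E$-split. Let $v$ be a Lurie place, and suppose its residue characteristic $p$ is not $E$-split. Embed $\ov\Q_p$ in $\C$. By Pr.\ref{pr:rigid}, we can apply Pr.\ref{pr:simpson} to $\rho_v$, so $t_{\rho_v}$ takes values in $E\cap\Q_p$. This intersection is the fixed field of a decomposition group at $p$, so it is fixed by $c$. Hence $t_{\rho_v}(\gamma)=t_{\rho_v}(\gamma^{-1})$ for all $\gamma\in\Gamma$.

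Passing to the Zariski closure, we find that $\tr(g)^n=\tr(g^{-1})^n$ for all $g\in\SL_n$. For $g=\mathrm{diag}(a,\ldots,a,a^{1-n})$, the two sides are Laurent polynomials in $a$ of degrees $n$ and $n(n-1)$. These differ since $n\geq 3$, which is a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Tempered cohomology}

An oriented $\mathbf P$-divisible group over an $\E_\infty$-ring $A$ consists of an oriented $p$-divisible group over $A$ for each prime $p$; see \cite[\S2.6]{Lur19}. This is the input for tempered cohomology. The following is Version 2 of the main theorem from the introduction.

\begin{cor}
Let $A$ be an $\E_\infty$-ring with $\pi_0A$ finitely generated over $\Z$, carrying an oriented $\mathbf P$-divisible group of bounded height. Then there is a Galois CM field $E$ such that $A$ has chromatic height at most $2$ at every prime which is not $E$-split. These primes have positive density.
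\end{cor}

\begin{proof}
Take $R=\pi_0A$ and $A_p=A^\wedge_p$. This is an integral system, and $p$-completion does not change $K(m)$-homology for $m\geq 1$. Apply Th.\ref{thmA} to the set of primes at which $A$ has chromatic height at least $3$, and use (C4).
\end{proof}

The same conclusion holds for the affine sections of a spectral Deligne--Mumford stack whose underlying stack is of finite type over $\Z$, by passing to an affine \'etale cover.

\subsection{Topological automorphic forms}

For the projective Shimura varieties of \cite{BL10}, one might hope to replace the universal abelian scheme by some other $p$-divisible group at the primes where it has no suitable summand. Th.\ref{thmB} and (C4) exclude this.

\begin{cor}
Let $X$ be a geometric component of a projective unitary Shimura variety of signature $(1,n-1)$ and neat level, with $n\geq 3$, spread out over $\OO_K[1/N]$. There is a set of primes of positive density above which no completion of $X$ admits a formally \'etale map to $\M_n$ reaching formal height $n$. \qed
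\end{cor}

Part 1 of Th.\ref{thmB} also shows that the appearance of the complex ball in \cite{BL10} is forced. For example, no projective space or smooth complete intersection of dimension at least two has a Lurie place, as these varieties are simply connected.

\subsection{Formal groups inside larger local systems}

Th.\ref{th:selfdual} applies to local systems which are not Tate modules. It thus also constrains constructions which avoid global $p$-divisible groups.

\begin{cor}\label{cor:dual}
In the situation of Th.\ref{th:selfdual}, suppose that $m\geq 3$. Then $V_pH$ and its dual occur with the same multiplicity in the semisimplification of $x^\ast V$ as a representation of $\Pi$. In particular, if $V_pH$ occurs, then $V$ has rank at least $2m$.
\end{cor}

\begin{proof}
By Th.\ref{th:selfdual} and the Brauer--Nesbitt theorem, this semisimplification is self-dual. By Lm.\ref{lem:LT}, the representation $V_pH$ is irreducible and not isomorphic to its dual.
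\end{proof}

\begin{remark}\label{rmk:k3}
K3 surfaces of finite height show this pattern. The Tate module of the formal Brauer group lies in the second \'etale cohomology, and Poincar\'e duality exhibits its dual as a quotient. The Tate module of a one-dimensional $p$-divisible group has no room for this second constituent, which is the reason for the obstruction in Th.\ref{thmA}.
\end{remark}

\end{document}
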